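\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\lb}{\lambda}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Level sets and quantitative Robin inequalities]{Level sets and
quantitative inequalities for semilinear Robin eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bucur, Giacomini and Nahon on the
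stability of the ball for the semilinear Robin eigenvalues $\lb_q$,
$1\le q<2$. The energy of an arbitrary nonnegative function is compared with
that of the radial solution by means of the coarea formula. The difference
controls both the isoperimetric deficit of the superlevel sets and the measure
of the region where the function is small. The first bound yields the
intermediate inequality involving the perimeter, and the two together yield the
quadratic estimate in the Fraenkel asymmetry. No free discontinuity problem and
no selection principle are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symmetrization is the usual way to show that a ball minimizes the energy of an
elliptic problem. With Robin boundary conditions the state function does not
vanish on the boundary, and Schwarz rearrangement may increase its Dirichlet
integral. For this reason, several isoperimetric results for Robin energies have
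been obtained by treating the domain as the unknown of a free discontinuity
problem.

The aim of this paper is to show that, for sublinear problems, a direct
comparison with the ball is possible and is already quantitative. Formally, it
reads
\[
\text{energy of }u\;-\;\text{energy of the ball}\;\ge\;
\int \big(\text{perimeter excess}+\text{volume loss}\big)\text{ of }\{u>t\}\,dt,
\]
with suitable nonnegative weights. We first describe the problem and what is
known about it.

\medskip
\noindent{\bf The context of quantitative inequalities.}
Let $n\ge2$. For a measurable set $U\subset\RR^n$ with $0<|U|<\infty$, denote by
$B^{|U|}$ a ball of the same measure and by
\[
\As(U)=\inf_{x\in\RR^n}\frac{|U\triangle(x+B^{|U|})|}{|U|}\in[0,2]
\]
its Fraenkel asymmetry. By the theorem of Fusco, Maggi and Pratelli
\cite{FMP08}, there is $\gamma_n>0$ such that every such set satisfies
\begin{equation}\label{fmp}
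\Per(U)-\Per(B^{|U|})\ge\gamma_n\Per(B^{|U|})\,\As(U)^2 .
\end{equation}
Spectral counterparts of \eqref{fmp} are surveyed in \cite{BDP17}.

\medskip
\noindent{\bf The Robin Laplacian.}
Given $\beta>0$, $q\in[1,2]$ and a bounded open Lipschitz set $\Om\subset\RR^n$,
let
\[
\lb_q(\Om)=\inf_{u\in H^1(\Om)\sm\{0\}}
\frac{\int_\Om|\nabla u|^2dx+\beta\int_{\partial\Om}u^2d\Hn}
{\big(\int_\Om|u|^qdx\big)^{2/q}}>0 .
\]
We are concerned with the inequality
\begin{equation}\label{goal}
\lb_q(\Om)-\lb_q(B^{|\Om|})\ge C\,\As(\Om)^2,\qquad C=C(n,\beta,q,|\Om|).
\end{equation}

\smallskip
\noindent{\it The case $C=0$.} For $q=2$ this is due to Bossel \cite{Bo86} and
Daners \cite{Da06}, who studied the level sets of the eigenfunction through the
so-called $H$-function (see also \cite{BD10}). The whole range $q\in[1,2]$ was
obtained by Bucur and Giacomini \cite{BG15} with free discontinuity methods. For
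$q=1$, another proof follows from the Talenti-type comparison of Alvino, Nitsch
and Trombetti \cite{ANT23}.

\smallskip
\noindent{\it The case $C>0$.} Bucur, Ferone, Nitsch and Trombetti \cite{BFNT18}
settled $q=2$ by combining the $H$-function with a selection principle. The
range $1\le q<2$ is the theorem of Bucur, Giacomini and Nahon \cite{BGN21}. Lacking
an $H$-function for these exponents, they minimize in $SBV$ a functional coupling
an obstacle problem with a negative perimeter term. This calls for a
regularization and for proofs of existence, nondegeneracy, closedness of the jump
set and symmetry of minimizers. A second free discontinuity problem then makes
the constant uniform. More recently, Amato, Barbato, Cito, Masiello and Paoli
\cite{ABCMP25} derived the cases $q=1$ and $q=n=2$ for Lipschitz sets from a
quantitative Talenti comparison. We know of no other proof for $1<q<2$.

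\medskip
\noindent{\bf A direct comparison with the ball.}
Our starting point is that no new $H$-function is required. The radial solution
$v$ of $-\Delta v=v^{q-1}$ also solves a \emph{linear} equation, with potential
$v^{q-2}$. The test function of Bossel and Daners, built from $|\nabla v|/v$,
bounds the Robin quadratic form from below in terms of this potential. The
nonlinearity is then handled by minimizing a function of one real variable.

Several ingredients come from earlier work. The test function and the
monotonicity of $|\nabla v|/v$ are, for $q=2$, those of \cite{Bo86,Da06,BD10}.
The closest precedent is Step~2 of \cite{BFNT18}, where integration against
$t\,dt$ gives the first term of \eqref{key} below for the linear eigenfunction.
The field $\nabla v/v$ is also used, for $q=2$ and without rearrangement, in
\cite{NTV26}. Linearizing through $v^{q-2}$ is in the spirit of the Picone-type
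argument of Brezis and Oswald \cite{BO86}. The transfer of asymmetry from $\Om$ to
a level set goes back to Hansen and Nadirashvili \cite{HN94}; see
\cite[Lemma 2.8]{BDP17}, and \cite{ABCMP25} for Robin problems. What we add is
inequality \eqref{key} for $q<2$ and for arbitrary functions. Its second term
takes the place of the selection principle.

\section{Main results and strategy of the proofs}

From now on $q\in[1,2)$, $\beta>0$ and $m>0$ are fixed, $B=B_R$ is the ball of
measure $m$ centered at the origin, and $\Om$ is a bounded open Lipschitz set
with $|\Om|=m$. As in \cite{BGN21}, for nonnegative $u\in H^1(\Om)$ we put
\[
E(u;\Om)=\frac12\int_\Om|\nabla u|^2dx+\frac\beta2\int_{\partial\Om}u^2d\Hn
-\frac1q\int_\Om u^qdx,
\]
and we let $E(\Om)$ be the minimum of $E(\cdot\,;\Om)$ over these functions.
Minimizing first over the positive multiples of a given $u$, one finds
\begin{equation}\label{link}
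E(\Om)=F(\lb_q(\Om)),\qquad F(\lb)=-\frac{2-q}{2q}\,\lb^{-\frac q{2-q}} .
\end{equation}
We prove the two main theorems of \cite{BGN21}.

\begin{theorem}\label{th1}
If $u_\Om$ minimizes $E(\cdot\,;\Om)$, then
\[
E(\Om)-E(B)\ge\frac\beta2\Big(\inf_\Om u_\Om\Big)^2\big(\Per(\Om)-\Per(B)\big).
\]
\end{theorem}

\begin{theorem}\label{th2}
There is $C>0$, depending only on $n,\beta,q$ and $m$, such that
\[
\lb_q(\Om)-\lb_q(B)\ge C\,\As(\Om)^2 .
\]
\end{theorem}

The same argument gives the $SBV$ form of these results, which we postpone to
Theorem~\ref{th3}. Apart from standard facts on Sobolev and $BV$ functions and on
elliptic regularity, Theorem~\ref{th1} uses only the classical isoperimetric
inequality, and Theorem~\ref{th2} uses only \eqref{fmp}. The proof has two steps.

\medskip
\noindent{\bf Step 1. A lower bound for the energy.} In Section~\ref{sec3} we
bound $E(u;\Om)-E(B)$ from below by two nonnegative integrals over the levels
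$t$. One contains the isoperimetric deficit of $\{u>t\}$, the other the measure
of $\Om\sm\{u>t\}$.

\medskip
\noindent{\bf Step 2. Restriction to low levels.} This is done in
Section~\ref{sec4}. Below $\inf u$ the superlevel set is $\Om$ itself, which gives
Theorem~\ref{th1}. At each level below $\frac12\min v$, either the superlevel set
has lost a volume of order $\As(\Om)$ or it retains half of the asymmetry of
$\Om$. This gives Theorem~\ref{th2}.

\section{Analysis of the level sets}\label{sec3}

\subsection{Preparatory results}
Radial functions are identified with functions of $r=|x|$.

\begin{lemma}\label{radial}
There is a smooth, positive, radially decreasing function $v$ on $\overline B$
such that
\begin{equation}\label{pde}
-\Delta v=v^{q-1}\ \text{ in }B,\qquad v'(R)+\beta v(R)=0 .
\end{equation}
The function $h=-v'/v$ increases strictly from $h(0)=0$ to $h(R)=\beta$, and
\begin{equation}\label{flux}
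h(r)\Per(B_r)=\int_{B_r}\big(v^{q-2}+h^2\big)dx\qquad\text{for }0\le r\le R .
\end{equation}
\end{lemma}

\begin{proof}
If $q=1$, take $v=\frac R{n\beta}+\frac{R^2-r^2}{2n}$. If $q>1$, minimize
$w\mapsto E(|w|;B)$ among radial functions of $H^1(B)$. As $q<2$, the minimum is
attained and negative, so there is a minimizer $v\ge0$, $v\not\equiv0$. It
satisfies \eqref{pde} weakly against radial test functions, hence against all of
them by averaging over rotations, and $v\in C^2(\overline B)$ by elliptic
regularity. From $r^{n-1}v'(r)=-\int_0^rs^{n-1}v^{q-1}ds$ we get $v'\le0$ and
$\beta v(R)=-v'(R)>0$. Thus $v$ is positive on $\overline B$, and therefore
smooth.

By \eqref{pde} we have $\dive(-\nabla v/v)=v^{q-2}+h^2$. The divergence theorem
gives \eqref{flux}, and in radial coordinates
\[
h'+\frac{n-1}r\,h=v^{q-2}+h^2 .
\]
In particular $h'(0)=v(0)^{q-2}/n>0$. If $h'$ had a first zero $r_0\in(0,R]$, we
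would have $h(r_0)>0$ and $h''(r_0)\le0$. But differentiating the equation at
$r_0$ gives
\[
h''(r_0)=\Big(\frac{n-1}{r_0^2}+(2-q)v(r_0)^{q-2}\Big)h(r_0)>0 .
\]
Hence $h'>0$ on $[0,R]$. The values $h(0)$ and $h(R)$ come from $v'(0)=0$ and
\eqref{pde}.
\end{proof}

We fix this $v$ once and for all, and set $a=v(R)=\min v>0$. Testing \eqref{pde}
with $v$, we obtain
\begin{equation}\label{Ev}
\Big(\frac12-\frac1q\Big)\int_Bv^qdx=E(v;B)\ge E(B).
\end{equation}

We shall use the coarea formula in the following form. If $u\in H^1(\Om)$ is
nonnegative and $g\ge0$ is a Borel function, then
\begin{equation}\label{coarea}
\int_0^\infty g(t)\Per(\{u>t\})\,dt=\int_\Om g(u)|\nabla u|\,dx
+\int_{\partial\Om}\int_0^{u}g(t)\,dt\,d\Hn ,
\end{equation}
where the perimeter is taken in $\RR^n$. Indeed, for $g=1_{(s,s')}$ this is the
$BV$ coarea formula \cite[Theorem 3.40]{AFP} for the truncation
$T=\min\{(u-s)_+,s'-s\}$ extended by zero, whose total variation is
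$\int_\Om|\nabla T|\,dx+\int_{\partial\Om}T\,d\Hn$. The general case follows,
since two finite measures on $(0,\infty)$ which agree on intervals coincide.

\subsection{The comparison with the ball}
For a nonnegative $u\in H^1(\Om)$ and $t\ge0$, define $U_t$, $r(t)\in[0,R]$ and
$\delta(t)$ by
\[
U_t=\{x\in\Om:u(x)>t\},\qquad |B_{r(t)}|=|U_t|,\qquad
\delta(t)=\Per(U_t)-\Per(B_{r(t)}).
\]
The isoperimetric inequality says that $\delta\ge0$. Both theorems rest on the
following estimate.

\begin{proposition}\label{prop}
For every nonnegative $u\in H^1(\Om)$,
\begin{equation}\label{key}
E(u;\Om)-E(B)\ge\int_0^\infty t\,h(r(t))\,\delta(t)\,dt
+\int_0^a t\,\big(t^{q-2}-a^{q-2}\big)\,|\Om\sm U_t|\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Set $\varphi(t)=h(r(t))$, a nonincreasing function with values in $[0,\beta]$.

\medskip
\noindent{\bf Step 1. The coarea formula.} Apply \eqref{coarea} with
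$g(t)=t\varphi(t)$. Using
$u\varphi(u)|\nabla u|\le\frac12|\nabla u|^2+\frac12u^2\varphi(u)^2$ in $\Om$ and
$\varphi\le\beta$ on the boundary, we get
\begin{equation}\label{s1}
\int_0^\infty t\varphi(t)\Per(U_t)\,dt\le
\frac12\int_\Om|\nabla u|^2dx+\frac\beta2\int_{\partial\Om}u^2d\Hn
+\frac12\int_\Om u^2\varphi(u)^2dx<\infty .
\end{equation}

\medskip
\noindent{\bf Step 2. Transfer to the ball.} Let $u^*$ be the Schwarz
rearrangement of $u$, that is, the nonnegative function on $B$ with
$\{u^*>t\}=B_{r(t)}$ for all $t\ge0$. It is equimeasurable with $u$. A point $x$
does not belong to $\{u^*>u^*(x)\}$, so $r(u^*(x))\le|x|$. As $h$ is increasing,
$\varphi(u^*(x))\le h(|x|)$, and therefore
\begin{equation}\label{s2}
\int_\Om u^2\varphi(u)^2dx=\int_B(u^*)^2\varphi(u^*)^2dx\le\int_B(u^*)^2h^2dx .
\end{equation}
On the other hand, by \eqref{flux} and Fubini's theorem,
\[
\int_0^\infty t\varphi(t)\Per(B_{r(t)})\,dt
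=\int_0^\infty t\int_{\{u^*>t\}}(v^{q-2}+h^2)\,dx\,dt
=\frac12\int_B(u^*)^2(v^{q-2}+h^2)\,dx .
\]
Subtract this identity from \eqref{s1} and use \eqref{s2}. The terms in $h^2$
cancel, and since $\int_\Om u^qdx=\int_B(u^*)^qdx$ we are left with
\begin{equation}\label{s3}
E(u;\Om)\ge\int_0^\infty t\varphi(t)\delta(t)\,dt
+\int_B\Big(\frac12v^{q-2}(u^*)^2-\frac1q(u^*)^q\Big)dx .
\end{equation}

\medskip
\noindent{\bf Step 3. Pointwise minimization.} At almost every point of $B$,
\[
\frac12v^{q-2}(u^*)^2-\frac1q(u^*)^q-\Big(\frac12-\frac1q\Big)v^q
=\int_{u^*}^{v}t\,\big(t^{q-2}-v^{q-2}\big)\,dt .
\]
Because $t\mapsto t^{q-2}$ is decreasing, the right-hand side is nonnegative,
whatever the order of $u^*$ and $v$. Where $u^*<a$ it is at least
$\int_{u^*}^at\,(t^{q-2}-a^{q-2})\,dt$, since $v\ge a$. Integrate over $B$, noting
that $|\{u^*\le t\}|=|\Om\sm U_t|$. By \eqref{Ev} and Fubini's theorem, the last
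integral in \eqref{s3} is at least
\[
E(B)+\int_0^at\,\big(t^{q-2}-a^{q-2}\big)\,|\Om\sm U_t|\,dt .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec4}

Let $u\in H^1(\Om)$ be nonnegative. Both integrands in \eqref{key} are
nonnegative, so we may discard any range of levels.

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.}
Let $c=\essinf_\Om u$. For $0<t<c$ the set $U_t$ equals $\Om$ up to a null set,
so $h(r(t))=\beta$ and $\delta(t)=\Per(\Om)-\Per(B)$. Keeping only these levels in
\eqref{key}, we obtain
\begin{equation}\label{res1}
E(u;\Om)-E(B)\ge\frac\beta2\,c^2\big(\Per(\Om)-\Per(B)\big).
\end{equation}
Now take $u=u_\Om$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.}
Fix $t\in(0,a/2)$. We distinguish two cases.

Suppose that $|\Om\sm U_t|>\frac m4\As(\Om)$. Since $\As(\Om)\le2$,
\[
\big(t^{q-2}-a^{q-2}\big)|\Om\sm U_t|\ge\kappa_1\As(\Om)^2,\qquad
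\kappa_1=\frac m8\,(2^{2-q}-1)\,a^{q-2}>0 .
\]

Suppose instead that $|\Om\sm U_t|\le\frac m4\As(\Om)$. Then $|U_t|\ge m/2$, so
$r(t)\ge R/2$. For every $x\in\RR^n$, the triangle inequality gives
\[
|\Om\triangle(x+B)|\le|U_t\triangle(x+B_{r(t)})|+2|\Om\sm U_t| .
\]
Taking the infimum over $x$, we find $m\As(\Om)\le m\As(U_t)+\frac m2\As(\Om)$,
that is, $\As(U_t)\ge\frac12\As(\Om)$. By \eqref{fmp} and the monotonicity of $h$,
\[
h(r(t))\,\delta(t)\ge\kappa_2\As(\Om)^2,\qquad
\kappa_2=\frac{\gamma_n}4\,h(R/2)\Per(B_{R/2})>0 .
\]

Hence, for every $t\in(0,a/2)$, the two integrands in \eqref{key} add up to at
least $t\min\{\kappa_1,\kappa_2\}\As(\Om)^2$. Integrating,
\begin{equation}\label{res2}
E(u;\Om)-E(B)\ge\kappa\,\As(\Om)^2,\qquad
\kappa=\frac{a^2}8\min\{\kappa_1,\kappa_2\},
\end{equation}
and $\kappa$ depends only on $n,\beta,q,m$. Take $u=u_\Om$. The function $F$ in
\eqref{link} is concave, with $F'(\lb)=\frac12\lb^{-2/(2-q)}$, so
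\[
\kappa\,\As(\Om)^2\le F(\lb_q(\Om))-F(\lb_q(B))
\le\frac12\lb_q(B)^{-\frac2{2-q}}\big(\lb_q(\Om)-\lb_q(B)\big).
\]
This is the claim, with $C=2\kappa\,\lb_q(B)^{2/(2-q)}$. \qed

\medskip
\noindent{\bf The $SBV$ framework.}
Following \cite{BG10}, let $SBV^{1/2}(\RR^n)$ be the class of functions $u\ge0$
with $u^2\in SBV(\RR^n)$. One sets $J_u=J_{u^2}$ and
$\nabla u=1_{\{u>0\}}\nabla(u^2)/(2u)$, and writes $\underline u<\overline u$ for
the two traces on $J_u$. The energy is
\[
\mathcal E(u)=\frac12\int_{\RR^n}|\nabla u|^2dx
+\frac\beta2\int_{J_u}(\underline u^2+\overline u^2)\,d\Hn-\frac1q\int_{\RR^n}u^qdx .
\]
The second inequality below is the general form of Theorem~\ref{th1} given in
\cite{BGN21}. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{th3}
Let $u\in SBV^{1/2}(\RR^n)$ with $|\{u>0\}|=m$, and let $c=\essinf_{\{u>0\}}u$.
Then $\mathcal E(u)-E(B)\ge\kappa\,\As(\{u>0\})^2$, and
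\[
\mathcal E(u)-E(B)\ge\frac\beta2\,c^2
\Big[\int_{J_u}\big(1_{\{\overline u>0\}}+1_{\{\underline u>0\}}\big)d\Hn-\Per(B)\Big].
\]
\end{theorem}

\begin{proof}
We may assume $\mathcal E(u)<\infty$, and we now write $\Om=\{u>0\}$. The argument
given for \eqref{coarea}, applied to the truncations of $u^2\in SBV(\RR^n)$ and
followed by the change of variable $s=t^2$, shows that
\begin{equation}\label{coarea2}
\int_0^\infty g(t)\Per(U_t)\,dt=\int_\Om g(u)|\nabla u|\,dx
+\int_{J_u}\int_{\underline u}^{\overline u}g(t)\,dt\,d\Hn .
\end{equation}
For $g(t)=t\varphi(t)$, the inner integral is at most
$\frac\beta2(\overline u^2-\underline u^2)$. So \eqref{s1} holds with
$\int_{J_u}(\overline u^2-\underline u^2)\,d\Hn$ in place of
$\int_{\partial\Om}u^2d\Hn$. No regularity of $u$ or $\Om$ was used after
\eqref{s1}. Consequently \eqref{key}, \eqref{res1} and \eqref{res2} hold with
$E(u;\Om)$ replaced by
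\[
\mathcal E(u)-\beta\int_{J_u}\underline u^2\,d\Hn .
\]
This proves the first inequality, and also the second if $c=0$.

Let $c>0$. The traces of $u$ do not take values in $(0,c)$, so \eqref{coarea2} with
$g=1_{(0,c)}$ gives $\Per(\Om)=\Hn(J_u\cap\{\underline u=0\})$. Since
$\overline u>0$ on $J_u$,
\begin{align*}
\frac\beta2\,c^2\int_{J_u}\big(1_{\{\overline u>0\}}+1_{\{\underline u>0\}}\big)d\Hn
&=\frac\beta2\,c^2\Per(\Om)+\beta c^2\,\Hn(J_u\cap\{\underline u>0\})\\
&\le\frac\beta2\,c^2\Per(\Om)+\beta\int_{J_u}\underline u^2\,d\Hn ,
\end{align*}
and the modified \eqref{res1} concludes the proof.
\end{proof}

\begin{remark}
The assumption $q<2$ is what makes the second term of \eqref{key} effective. The
endpoint $q=2$, which is not part of the theorems of \cite{BGN21}, is treated in
\cite{BFNT18}.
\end{remark}

\end{document}
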